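\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,fullpage}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\top}
\newcommand{\Lag}{\mathcal{L}}
\newcommand{\eps}{\epsilon}
\newcommand{\XS}{X^{\star}}
\newcommand{\YS}{Y^{\star}}
\newcommand{\ZS}{Z^{\star}}
\newcommand{\ts}{t^{\star}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\prox}{prox}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\nnz}{nnz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{property}{Property}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

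\title{First-Order Primal-Dual Methods for Linear Programming\\ at a Rate Set by the Matrix Alone, using Crossed Restarts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Restarted primal-dual methods solve a linear program (LP) in $O((\|A\|/\alpha)\log(1/\eps))$ iterations. The sharpness constant $\alpha$ depends on the right-hand side $b$ and the cost $c$, and it can be arbitrarily small for a fixed matrix $A$. This paper removes that dependence. We run the primal-dual hybrid gradient method (PDHG) with several primal weights, and start each run from the primal iterate of one earlier run and the dual iterate of another. Let $\kappa$ be $\|A\|$ times the largest norm of a basis inverse. For all $b$ and $c$, the scheme reaches relative backward error $\eps$ in $O(\kappa\log(1/\eps))$ parallel rounds, which is optimal, and $O(\kappa\log^2(1/\eps))$ matrix-vector products. No estimate of $\kappa$ is needed. The best earlier first-order bound of this type is cubic in a condition measure of $A$ and in the logarithm. Our bounds extend to every separable convex objective, with no growth or smoothness assumption. For LP, a variant uses $O(\kappa\log(1/\eps))$ products after an initial cost that is polylogarithmic in the Hoffman constant of the optimality conditions. In contrast, restarted PDHG with any one primal weight needs $\Omega(1/\eps)$ iterations on a fixed $2\times3$ matrix.
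\end{abstract}

\section{Introduction}

A linear program (LP) in standard form is given by a nonzero matrix $A\in\R^{m\times n}$ and vectors $b$ and $c$. Together with its dual, it reads
\begin{equation}\label{eq:lp}
\min\{c^\T x: Ax=b,\ x\ge0\},\qquad \max\{b^\T y: A^\T y\le c\}.
\end{equation}
When $A$ is too large to factorize, one turns to methods that access it only through products with $A$ and $A^\T$. We ask how many products are needed for a highly accurate solution. We study this question for the primal-dual problem
\begin{equation}\label{eq:pd}
\min_{x\in\R^n}\max_{y\in\R^m}\ \Lag(x,y)=f(x)+b^\T y-y^\T Ax,
\end{equation}
where $f$ is closed, proper and convex. Problem \eqref{eq:lp} is the case in which $f(x)=c^\T x$ for $x\ge0$ and $f(x)=+\infty$ otherwise. We write $z=(x,y)$ and
\[
F(z)=\big(\partial f(x)-A^\T y\big)\times\{Ax-b\}.
\]
The operator $F$ is monotone. Its zeros form the set of saddle points $\ZS=\XS\times\YS$, which we assume is nonempty.

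Applegate, Hinder, Lu and Lubin \cite[Theorems 1 and 2]{AHLL} proved that restarts make primal-dual methods converge linearly on \emph{sharp} problems. For the primal-dual hybrid gradient method (PDHG) \cite{CP} on an $\alpha$-sharp problem, their iteration bound is
\begin{equation}\label{eq:old}
O\Big(\frac{\|A\|}{\alpha}\log\frac1\eps\Big).
\end{equation}
They also showed that an LP is sharp on the ball of radius $R$ with $1/\alpha=H(K)\sqrt{1+4R^2}$, where $H(K)$ is the Hoffman constant of the optimality conditions \cite[Lemma 5]{AHLL}. The matrix $K$ contains $b$ and $c$, so \eqref{eq:old} can be arbitrarily large however well conditioned $A$ is. The algorithm really is slow on such instances (Section~\ref{sec:fixed}). Cole, Hertrich, Tao and V\'egh \cite{CHTV} designed a different first-order method that depends on $b$ and $c$ only through logarithms, at the price of a cubic dependence on a condition measure of $A$ and polynomial factors in $m$ and $n$.

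We show that a new way of restarting makes the rate independent of $b$ and $c$ and keeps it linear in the condition number. The condition number is
\begin{equation}\label{eq:kappa}
\kappa=\|A\|\,\chi_A,\qquad
\chi_A=\max\Big\{\frac1{\sigma_{\min}(A_B)}:\ A_B\text{ consists of linearly independent columns of }A\Big\}.
\end{equation}
Note that $\kappa\ge1$. When $A$ has full row rank, $\chi_A$ is the largest norm of a basis inverse, a quantity that goes back to Dikin, Stewart and Todd \cite{Dikin,Stewart,Todd}.

\paragraph{Contributions.} Our scheme advances several runs of PDHG together. A \emph{step} is one iteration of one run and costs two matrix-vector products. A \emph{round} is one step of every active run.
\begin{itemize}
\item We isolate an exchange property of primal-dual problems. It holds with constant $\chi_A$ whenever $f$ is separable, and in particular for LP (Lemma~\ref{lem:exchange}).
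\item We introduce crossed restarts. For every separable $f$ they reach accuracy $\eps$ in
\[
O(\kappa\log(1/\eps))\ \text{rounds}\qquad\text{and}\qquad O(\kappa\log^2(1/\eps))\ \text{steps},
\]
where the hidden constants are absolute (Theorem~\ref{thm:main} and Corollaries~\ref{cor:sep} and~\ref{cor:lp}). For LP, the only parameters needed are the norms of $A$, $b$ and $c$.
\item With one additional run, the scheme also retains the rate \eqref{eq:old} on sharp problems. It then solves an LP in
\[
O\Big(\kappa\log^2\big(2+H(K)\max\{\|b\|,\|c\|\}\big)+\kappa\log(1/\eps)\Big)
\]
steps, with a guarantee on the distance to $\ZS$ (Theorem~\ref{thm:leader} and Corollary~\ref{cor:leader}). The Hoffman constant thus moves from a factor to an additive polylogarithmic term.
\item We prove that the number of rounds is optimal, and that PDHG with a single primal weight needs $\Omega(1/\eps)$ steps even when $\kappa=\sqrt2$ (Section~\ref{sec:tight}).
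\end{itemize}
The results are theoretical and assume exact arithmetic. We do not know whether the second logarithm in the step count can be removed uniformly in $b$ and $c$.

The analysis rests on the following two notions.

\paragraph{Residuals.} A \emph{residual} of $z$ is any $r=(q,p)\in F(z)$. We call $p=Ax-b$ its primal part and $q$ its dual part. For LP, $(q,p)\in F(z)$ holds exactly when $z$ is an optimal primal-dual pair for the data $(A,\,b+p,\,c-q)$. We call $z$ \emph{$\eps$-accurate} if it has a residual with
\begin{equation}\label{eq:accurate}
\|p\|\le\eps\|b\|,\qquad \|q\|\le\eps\|c\|.
\end{equation}
This is a relative backward error. The algorithm computes $p$ and $q$, so it certifies \eqref{eq:accurate}. We also bound the duality gap and the distance to $\ZS$.

\paragraph{Exchange and crossed restarts.} The solution of an LP can jump when $b$ and $c$ are both perturbed, and this is why $\alpha$ can be tiny. However, the primal solution is Lipschitz in $b$ for fixed $c$, and the dual solution is Lipschitz in $c$ for fixed $b$. Now suppose that $(x,y)$ has a small dual residual and $(x',y')$ has a small primal residual. The two Lipschitz properties place the crossed point $(x,y')$ near a point at which \emph{both} residuals are small. That point may be far from $\ZS$. Its existence is nevertheless enough for an anchored method, started at $(x,y')$ with the right primal weight, to make both residuals small in $O(\kappa)$ steps. We repeat this over a triangular array of accuracy targets.

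\paragraph{Notation.} The norm $\|\cdot\|$ is Euclidean for vectors and spectral for matrices, and $M^\dagger$ is the pseudoinverse of $M$. For a \emph{primal weight} $\omega>0$ we put
\[
\|z\|_\omega^2=\omega\|x\|^2+\omega^{-1}\|y\|^2,\qquad \|r\|_{1/\omega}^2=\omega^{-1}\|q\|^2+\omega\|p\|^2.
\]
These two norms are dual to each other. Distances are Euclidean, except that $\dist_\omega$ refers to $\|\cdot\|_\omega$. Accents and superscripts pass to components, as in $\tilde z=(\tilde x,\tilde y)$ and $\tilde r=(\tilde q,\tilde p)$. The optimal value of an LP is $v^\star$.

After a review of earlier work, Section~\ref{sec:base} proves the sublinear bound that we need from the base algorithm. Section~\ref{sec:exchange} treats the exchange property. Section~\ref{sec:restart} describes the restart schemes and proves the main theorems. Section~\ref{sec:tight} contains lower bounds and comparisons.

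\subsection{Related literature}

\textbf{Restarted primal-dual methods.}
The theory of \cite{AHLL} underlies the solver PDLP \cite{PDLP}, which also adjusts the primal weight by a heuristic. Lu and Yang \cite{LYH} obtained a rate of the form \eqref{eq:old} with Halpern iteration in place of averaging. They also split the convergence of PDHG into an identification stage, whose length depends on how close the instance is to degeneracy, and a faster local stage \cite{LYG,LYH}. Xiong and Freund bound the iteration count by geometric measures of the instance \cite{XF,XF2}. For totally unimodular LPs, Hinder \cite{Hinder} gives a bound that is linear in the largest entry of $b$ and $c$. Each of these bounds is polynomial in some quantity that is unbounded as $b$ and $c$ vary.

\textbf{Bounds that depend only on the matrix.}
Tardos \cite{Tardos}, Vavasis and Ye \cite{VY}, and Dadush, Natura and V\'egh \cite{DNV} solve LPs exactly in time that depends only on $A$. Their algorithms solve linear systems. The work closest to ours is that of Cole et al.\ \cite{CHTV}, who brought this type of guarantee to first-order methods by combining a restarted fast gradient method with cost rounding and variable fixing. Theirs is the best such bound that we know of, and we compare with it in Section~\ref{sec:compare}.

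\textbf{Proximity and scaling.}
The Lipschitz dependence of LP solutions on the right-hand side is classical \cite{Hoffman,CGST,MS}. Hochbaum and Shanthikumar \cite{HS} used proximity and scaling for separable convex objectives. Lemma~\ref{lem:exchange} is a Euclidean primal-dual statement in this tradition, and what is new is its use in a restart scheme. Separate primal and dual error scales appear in double scaling for network flows \cite{AGOT} and in iterative refinement for LP \cite{GSW}.

\textbf{Halpern iteration.}
The anchored iteration is due to Halpern \cite{Halpern}, and its tight $O(1/t)$ residual bound to Lieder \cite{Lieder} and Kim \cite{Kim}. Park and Ryu \cite{PR} compared it with points that are not fixed points, in order to detect infeasibility. Proposition~\ref{prop:base} is a variant of their estimate. Our proof uses the potential function of Diakonikolas \cite{Diak}.

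\textbf{Parallel runs.}
Renegar and Grimmer \cite{RG} restart parallel copies of a minimization method that have different accuracy targets and pass iterates to each other. Recent GPU solvers multiply $A$ by a block of vectors, either to solve related LPs \cite{Blin} or to race variants of one algorithm \cite{Hedge}. This is the operation that a round consists of. To our knowledge, earlier restart schemes do not assemble a starting point from the primal part of one run and the dual part of another.

\section{A common residual bound for anchored primal-dual algorithms}\label{sec:base}

Fix a primal weight $\omega$, a symmetric positive definite matrix $M$ that depends on $\omega$, and a starting point $w=(w_x,w_y)\in\R^{n+m}$. Put $w^1=w$. For $t\ge1$, step $t$ finds $z^t$ and $r^t$ with
\begin{equation}\label{eq:halpern}
r^t=M(w^t-z^t)\in F(z^t),\qquad\text{and sets}\qquad w^{t+1}=\frac{t}{t+1}(2z^t-w^t)+\frac1{t+1}w.
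\end{equation}
Two choices of $M$ give anchored forms of familiar algorithms with step size $\eta>0$.
\begin{itemize}
\item \textbf{(Proximal point method, PPM)} Here $M=\eta^{-1}\operatorname{diag}(\omega I,\omega^{-1}I)$.
\item \textbf{(PDHG)} Following \cite{HY}, take
\[
M=\begin{pmatrix}\tau^{-1}I&A^\T\\ A&\sigma^{-1}I\end{pmatrix},\qquad \tau=\eta/\omega,\quad \sigma=\eta\omega.
\]
The inclusion in \eqref{eq:halpern} then has the explicit solution
\begin{equation}\label{eq:pdhg}
x^t=\prox_{\tau f}(w^t_x+\tau A^\T w^t_y),\qquad y^t=w^t_y+\sigma\big(b-A(2x^t-w^t_x)\big).
\end{equation}
This is the reflected Halpern PDHG of \cite{LYH}. For LP, $\prox_{\tau f}(v)=(v-\tau c)^+$. A step, including $r^t$, needs only the products $Ax^t$ and $A^\T y^t$, because $Aw_x^t$ and $A^\T w_y^t$ can be updated by linear combinations.
\end{itemize}

The restart schemes use the base algorithm only through the following property. Its reference point $\tilde z$ need not be a solution.

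\begin{property}\label{pr:base}
There are constants $\gamma\ge1$ and $C>0$ such that, for every weight $\omega$, every starting point $w$ and every $t\ge1$, the output satisfies $r^t\in F(z^t)$, and for all $\tilde z$ and $\tilde r\in F(\tilde z)$,
\begin{enumerate}[label=\roman*.]
\item $\|r^t\|_{1/\omega}\le\gamma\|\tilde r\|_{1/\omega}+\dfrac{C}{t}\|w-\tilde z\|_\omega$,
\item $\|z^t-\tilde z\|_\omega\le\gamma\|w-\tilde z\|_\omega+\dfrac{\gamma^2t}{C}\|\tilde r\|_{1/\omega}$.
\end{enumerate}
\end{property}

\begin{proposition}\label{prop:base}
Property~\ref{pr:base} holds for PPM with $\gamma=1$ and $C=1/\eta$. It holds for PDHG with step size $\eta=1/(2\|A\|)$, with $\gamma=\sqrt3$ and $C=3\|A\|$.
\end{proposition}

\begin{proof}
Since $|2y^\T Ax|\le\|A\|\|z\|_\omega^2$, in both cases
\begin{equation}\label{eq:equiv}
\frac{C}{\gamma^2}\|z\|_\omega^2\le z^\T Mz\le C\|z\|_\omega^2,
\qquad\text{and hence}\qquad
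\frac1C\|r\|_{1/\omega}^2\le r^\T M^{-1}r\le\frac{\gamma^2}{C}\|r\|_{1/\omega}^2.
\end{equation}
In this proof $\ip{\cdot}{\cdot}$ and $\|\cdot\|_M$ are the inner product and norm defined by $M$. Put
\[
g^t=w^t-z^t=M^{-1}r^t,\qquad \tilde g=M^{-1}\tilde r,\qquad d=\|w-\tilde z\|_M,\qquad h=\|\tilde g\|_M.
\]

We first bound the iterates. Monotonicity of $F$ gives
\begin{equation}\label{eq:mono}
\ip{g^t-\tilde g}{z^t-\tilde z}\ge0.
\end{equation}
Therefore both $\|z^t-\tilde z\|_M$ and $\|(z^t-\tilde z)-(g^t-\tilde g)\|_M$ are at most
\[
\|(z^t-\tilde z)+(g^t-\tilde g)\|_M\le\|w^t-\tilde z\|_M+h.
\]
We claim that $\|w^t-\tilde z\|_M\le d+(t-1)h$. This is clear for $t=1$. If it holds for $t$, then the point $2z^t-w^t=z^t-g^t$ is within $M$-distance $d+(t+1)h$ of $\tilde z$, and \eqref{eq:halpern} gives $\|w^{t+1}-\tilde z\|_M\le d+th$. The claim follows, and so does
\begin{equation}\label{eq:Mdist}
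\|z^t-\tilde z\|_M\le d+th.
\end{equation}

Next let $a^t=w-z^t-tg^t$ and $V_t=t\ip{g^t}{a^t}$, so that $V_1=0$. The update \eqref{eq:halpern} says that $(t+1)(z^{t+1}+g^{t+1})=t(z^t-g^t)+w$. This can be rewritten in the two forms
\[
t(z^{t+1}-z^t)=a^{t+1}-tg^t,\qquad (t+1)(z^{t+1}-z^t)=a^t-(t+1)g^{t+1}.
\]
By monotonicity,
\begin{align*}
0&\le t(t+1)\ip{g^{t+1}-g^t}{z^{t+1}-z^t}\\
&=(t+1)\ip{g^{t+1}}{a^{t+1}-tg^t}-t\ip{g^t}{a^t-(t+1)g^{t+1}}=V_{t+1}-V_t.
\end{align*}
Thus $V_t\ge0$ for all $t$. Using this, then \eqref{eq:mono}, and then \eqref{eq:Mdist}, we get
\[
t\|g^t\|_M^2\le\ip{g^t}{w-z^t}\le\ip{g^t}{w-\tilde z}+\ip{\tilde g}{\tilde z-z^t}\le d\|g^t\|_M+h(d+th).
\]
Equivalently, $t(\|g^t\|_M-h)(\|g^t\|_M+h)\le d(\|g^t\|_M+h)$. Hence
\begin{equation}\label{eq:Mres}
\|g^t\|_M\le h+d/t.
\end{equation}
Converting \eqref{eq:Mres} and \eqref{eq:Mdist} by means of \eqref{eq:equiv} gives parts i and ii.
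\end{proof}

In Section~\ref{sec:restart}, ``PDHG'' means \eqref{eq:halpern}--\eqref{eq:pdhg} with $\eta=1/(2\|A\|)$. Any upper bound on $\|A\|$ can replace $\|A\|$, both here and in $\kappa$.

\section{The exchange property for primal-dual problems}\label{sec:exchange}

The following condition plays the role that sharpness plays in \cite{AHLL}.

\begin{definition}\label{def:exchange}
Problem \eqref{eq:pd} has the \emph{exchange property with constant $\chi>0$} if, whenever $(q,p)\in F(z)$ and $(q',p')\in F(z')$, there is a point $\tilde z$ with
\[
(q,p')\in F(\tilde z),\qquad \|\tilde x-x\|\le\chi\|p-p'\|,\qquad \|\tilde y-y'\|\le\chi\|q-q'\|.
\]
We call $\tilde z$ an \emph{exchange of $z$ with $z'$}. The order of the two points matters.
\end{definition}

For comparison, we recall \cite[Definition 1]{AHLL}. The problem is $\alpha$-sharp in the norm $\|\cdot\|_\omega$ on a set $S$ of positive diameter if, for all $z\in S$ and all finite $s\in(0,\diam S]$,
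\[
\alpha\dist_\omega(z,\ZS)\le\frac1s\sup_{\|\hat z-z\|_\omega\le s}\big\{\Lag(x,\hat y)-\Lag(\hat x,y)\big\}.
\]
If $r\in F(z)$, convexity gives $\Lag(x,\hat y)-\Lag(\hat x,y)\le r^\T(z-\hat z)$. This proves the next fact.

\begin{fact}\label{fact:sharp}
If the problem is $\alpha$-sharp in $\|\cdot\|_\omega$ on $S$, then $\alpha\dist_\omega(z,\ZS)\le\|r\|_{1/\omega}$ for all $z\in S$ and $r\in F(z)$.
\end{fact}

So sharpness forces every point with a small residual to be near $\ZS$. The exchange property does not ask for this, which is why its constant can be independent of $f$ and $b$.

\subsection{Exchange for separable problems}

We need a classical bound on weighted least squares solutions \cite{Dikin,Stewart,Todd,BT}. Appendix~\ref{app:dikin} recalls its proof.

\begin{lemma}\label{lem:dikin}
For every positive diagonal matrix $D$, we have $\|(ADA^\T)^\dagger AD\|\le\chi_A$.
\end{lemma}

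We call $f$ \emph{separable} if $f(x)=\sum_{k}f_k(x_k)$, where each $f_k:\R\to\R\cup\{+\infty\}$ is closed, proper and convex.

\begin{lemma}\label{lem:exchange}
If $f$ is separable, then \eqref{eq:pd} has the exchange property with constant $\chi_A$.
\end{lemma}

\begin{proof}
Let $(q,p)\in F(z)$ and $(q',p')\in F(z')$.

\emph{The smooth case.} Suppose first that each $f_k$ is finite, differentiable and strongly convex. The problem
\[
\min\{f(\xi)-q^\T\xi:\ A\xi=b+p'\}
\]
has the feasible point $x'$. So it has a minimizer $\tilde x$ and a multiplier $\tilde y$, and these satisfy $(q,p')\in F(\tilde z)$. After adding an element of $\ker A^\T$ to $\tilde y$, we may assume that $\tilde y-y'$ lies in the range of $A$.

Each derivative $f_k'$ is strictly increasing. Hence there are positive diagonal matrices $D$ and $D'$ with
\begin{align*}
\tilde x-x&=D\big(\nabla f(\tilde x)-\nabla f(x)\big)=DA^\T(\tilde y-y),\\
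\tilde x-x'&=D'\big(\nabla f(\tilde x)-\nabla f(x')\big)=D'\big(A^\T(\tilde y-y')+q-q'\big).
\end{align*}
Multiplying by $A$ gives
\[
ADA^\T(\tilde y-y)=p'-p,\qquad AD'A^\T(\tilde y-y')=AD'(q'-q).
\]
The matrices $ADA^\T$ and $AD'A^\T$ both have kernel $\ker A^\T$. Therefore
\[
\tilde x-x=DA^\T(ADA^\T)^\dagger(p'-p),\qquad \tilde y-y'=(AD'A^\T)^\dagger AD'(q'-q).
\]
Lemma~\ref{lem:dikin}, transposed for the first identity, gives both required bounds.

\emph{The general case.} For $\delta\in(0,1)$, consider the set
\[
\Gamma_k^\delta=\{(\xi+\delta\zeta,\ \zeta+\delta\xi):\ \zeta\in\partial f_k(\xi)\}\subset\R^2.
\]
Every real number $v$ has exactly one representation $v=\xi+\delta\zeta$ with $\zeta\in\partial f_k(\xi)$, namely the one with $\xi=\prox_{\delta f_k}(v)$. For two distinct points of the graph of $\partial f_k$, the differences satisfy $\Delta\xi\,\Delta\zeta\ge0$, and so
\[
\frac{\Delta\zeta+\delta\Delta\xi}{\Delta\xi+\delta\Delta\zeta}\in[\delta,1/\delta].
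\]
Thus $\Gamma_k^\delta$ is the graph of the derivative of a finite, differentiable, strongly convex function $f_k^\delta$. Let $F^\delta$ be the operator that belongs to $f^\delta(x)=\sum_kf_k^\delta(x_k)$.

Put $s=q+A^\T y\in\partial f(x)$ and $s'=q'+A^\T y'\in\partial f(x')$. Since $\partial f$ is the product of the $\partial f_k$, we have
\[
(q+\delta x,\ p+\delta As)\in F^\delta(x+\delta s,\,y),\qquad
(q'+\delta x',\ p'+\delta As')\in F^\delta(x'+\delta s',\,y').
\]
The smooth case provides a point $(x^\delta,y^\delta)$ with
\begin{gather*}
s^\delta:=\nabla f^\delta(x^\delta)=A^\T y^\delta+q+\delta x,\qquad Ax^\delta-b=p'+\delta As',\\
\|x^\delta-x-\delta s\|\le\chi_A\|p-p'+\delta A(s-s')\|,\qquad
\|y^\delta-y'\|\le\chi_A\|q-q'+\delta(x-x')\|.
\end{gather*}
These points are bounded, so they converge to some $\tilde z$ along a sequence $\delta\to0$. The limit satisfies $A\tilde x-b=p'$ and the two bounds of Definition~\ref{def:exchange}. Finally, by the definition of $\Gamma_k^\delta$, the pair
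\[
(1-\delta^2)^{-1}\big(x^\delta-\delta s^\delta,\ s^\delta-\delta x^\delta\big)
\]
lies in the graph of $\partial f$. This graph is closed, so $A^\T\tilde y+q\in\partial f(\tilde x)$. Hence $(q,p')\in F(\tilde z)$.
\end{proof}

\subsection{Consequences for standard linear programming}

One exchange recovers the usual bound on the size of optimal solutions.

\begin{lemma}\label{lem:size}
For the LP \eqref{eq:lp}, $\dist(0,\XS)\le\chi_A\|b\|$ and $\dist(0,\YS)\le\chi_A\|c\|$.
\end{lemma}

\begin{proof}
Let $z^\star\in\ZS$. The point $(0,y^\star)$ has residual $(0,-b)$, and the point $(x^\star,0)$ has residual $(c,0)$. An exchange of the first with the second has residual $(0,0)$ and satisfies both bounds.
\end{proof}

To pass from residuals to distances, fix a number $\mu>0$ such that
\begin{equation}\label{eq:mu}
c^\T x-v^\star\ge\mu\dist(x,\XS),\qquad v^\star-b^\T y\ge\mu\dist(y,\YS)
\end{equation}
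for all primal feasible $x$ and all dual feasible $y$. As in \cite{AHLL}, write the system
\[
x\ge0,\qquad Ax=b,\qquad A^\T y\le c,\qquad c^\T x\le b^\T y
\]
as $Kz\ge h$, and let $H(K)$ be its Hoffman constant, so that $\dist(z,\ZS)\le H(K)\|(h-Kz)^+\|$ for all $z$. Applying this at $(x,y^\star)$ and at $(x^\star,y)$ shows that $\mu=1/H(K)$ satisfies \eqref{eq:mu}.

The next lemma combines exchange with the fact, due to Mangasarian and Meyer \cite{MM}, that a small change in the objective of an LP creates no new optimal solutions.

\begin{lemma}\label{lem:local}
For the LP \eqref{eq:lp}, let $(q,p)\in F(z)$ with $\max\{\|p\|,\|q\|\}<\mu$. Then
\[
\dist(x,\XS)\le\chi_A\|p\|,\qquad \dist(y,\YS)\le\chi_A\|q\|.
\]
In particular, $\dist_\omega(z,\ZS)\le\chi_A\|(q,p)\|_{1/\omega}$ for every $\omega>0$.
\end{lemma}

\begin{proof}
An exchange of $z$ with a solution $z^\star$ has residual $(q,0)$. Its primal part $\tilde x$ minimizes $(c-q)^\T\xi$ over the primal feasible set, and $\|\tilde x-x\|\le\chi_A\|p\|$. Let $\bar x$ be the projection of $\tilde x$ onto $\XS$. Then
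\[
\mu\|\tilde x-\bar x\|\le c^\T(\tilde x-\bar x)\le q^\T(\tilde x-\bar x).
\]
Since $\|q\|<\mu$, this forces $\tilde x=\bar x\in\XS$.

An exchange of $z^\star$ with $z$ has residual $(0,p)$. Its dual part $\tilde y$ maximizes $(b+p)^\T\xi$ over the dual feasible set, and $\|\tilde y-y\|\le\chi_A\|q\|$. If $\bar y$ is the projection of $\tilde y$ onto $\YS$, then
\[
\mu\|\tilde y-\bar y\|\le b^\T(\bar y-\tilde y)\le p^\T(\tilde y-\bar y),
\]
so $\tilde y\in\YS$. The last claim follows from the definitions of the two norms.
\end{proof}

Both constants are explicit in the totally unimodular case. The proof is in Appendix~\ref{app:tu}.

\begin{lemma}\label{lem:tu}
If $A$ is totally unimodular, then $\chi_A\le m$. If in addition $b$ and $c$ are integral, then \eqref{eq:mu} holds with $\mu=(m+1)^{-1/2}$.
\end{lemma}

\section{Crossed restart schemes for primal-dual methods}\label{sec:restart}

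Choose scales $P,Q>0$ and a ratio $\beta>0$ with $\sqrt2\,\gamma\beta<1$. For integers $i$ and $j$, define
\[
P_i=\beta^iP,\qquad Q_j=\beta^jQ,\qquad \omega_{ij}=\frac{Q_j}{P_i},\qquad
E_{ij}(r)=\bigg(\frac{\|p\|^2}{P_i^2}+\frac{\|q\|^2}{Q_j^2}\bigg)^{1/2}.
\]
The weight is chosen so that, for $\omega=\omega_{ij}$,
\begin{equation}\label{eq:scaled}
\frac{\|r\|_{1/\omega}}{\sqrt{P_iQ_j}}=E_{ij}(r),\qquad
\frac{\|z\|_\omega}{\sqrt{P_iQ_j}}=\bigg(\frac{\|x\|^2}{P_i^2}+\frac{\|y\|^2}{Q_j^2}\bigg)^{1/2}.
\end{equation}

Algorithm~\ref{alg} makes one run of the base algorithm for each \emph{cell} $(i,j)$ with $i,j\ge0$. The target of this run is $E_{ij}(r)\le1$. Its primal starting point comes from cell $(i-2,j+1)$, which has a stricter dual target. Its dual starting point comes from cell $(i+1,j-2)$, which has a stricter primal target. Both cells lie on the preceding level, where the level of $(i,j)$ is $i+j$. The runs of one level are therefore independent, and only two levels need to be stored.

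\begin{algorithm}[ht]
\caption{Primal-dual algorithm with crossed restarts}\label{alg}
\KwIn{a point $z^0=(x^0,y^0)$, scales $P,Q$, a ratio $\beta$, a base algorithm}
Use the conventions $x^{i,j}=x^0$ for $i<0$ and $y^{i,j}=y^0$ for $j<0$\;
\For{$\ell=0,1,2,\dots$}{
 \ForEach{$(i,j)$ with $i,j\ge0$ and $i+j=\ell$}{
  $w\gets(x^{i-2,\,j+1},\ y^{i+1,\,j-2})$\;
  run the base algorithm from $w$ with weight $\omega_{ij}$ until the restart rule holds at step $t$\;
  $(z^{i,j},r^{i,j})\gets(z^t,r^t)$\;
 }
}
\KwOut{the diagonal pairs $(z^{N,N},r^{N,N})$ for $N=0,1,2,\dots$}
\end{algorithm}

As in \cite{AHLL}, the restart rule has two versions.

\paragraph{Fixed frequency restarts.} If the exchange constant $\chi$ is known, end each run at step
\begin{equation}\label{eq:tstar}
\ts=\bigg\lceil\frac{\sqrt2\,\lambda\,C\chi}{1-\sqrt2\,\gamma\beta}\bigg\rceil,\qquad\text{where }\lambda=\beta^{-2}+\beta.
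\end{equation}
For PDHG we always take $\beta=1/4$. With $\chi=\chi_A$, the fraction in \eqref{eq:tstar} is then less than $178\kappa$, so $\ts\le180\kappa$.

\paragraph{Adaptive restarts.} End the run of cell $(i,j)$ at the first step $t$ with $E_{ij}(r^t)\le1$. This rule does not involve $\chi$.

\medskip
We assume that the scales satisfy
\begin{equation}\label{eq:init}
\dist(x^0,\XS)\le\chi P,\qquad \dist(y^0,\YS)\le\chi Q.
\end{equation}
The main step of the analysis shows that each run starts near a point that beats both of its targets.

\begin{proposition}\label{prop:ref}
Assume the exchange property with constant $\chi$, and \eqref{eq:init}. Let $w$ be the starting point of cell $(i,j)$, and suppose that all cells of lower levels have met their targets. Then there are $\tilde z$ and $\tilde r\in F(\tilde z)$ such that, with $\omega=\omega_{ij}$,
\[
\|\tilde r\|_{1/\omega}\le\sqrt2\,\beta\sqrt{P_iQ_j},\qquad \|w-\tilde z\|_\omega\le\sqrt2\,\lambda\chi\sqrt{P_iQ_j}.
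\]
\end{proposition}

\begin{proof}
Let $z^\star$ be the projection of $z^0$ onto $\ZS$. Define
\[
(z,r)=\begin{cases}(z^{i-2,j+1},r^{i-2,j+1})&\text{if }i\ge2,\\ (z^\star,0)&\text{if }i<2,\end{cases}
\qquad
(z',r')=\begin{cases}(z^{i+1,j-2},r^{i+1,j-2})&\text{if }j\ge2,\\ (z^\star,0)&\text{if }j<2.\end{cases}
\]
If $i\ge2$, then $w_x=x$, $\|p\|\le P_{i-2}$ and $\|q\|\le Q_{j+1}$. If $i<2$, then $r=0$ and $\|w_x-x\|\le\chi P\le\chi P_{i-2}$. In either case,
\[
\|q\|\le Q_{j+1},\qquad \|w_x-x\|+\chi\|p\|\le\chi P_{i-2}.
\]
In the same way,
\[
\|p'\|\le P_{i+1},\qquad \|w_y-y'\|+\chi\|q'\|\le\chi Q_{j-2}.
\]
Let $\tilde z$ be an exchange of $z$ with $z'$, and let $\tilde r=(q,p')$. Then $\|\tilde q\|\le\beta Q_j$ and $\|\tilde p\|\le\beta P_i$. Moreover,
\begin{align*}
\|w_x-\tilde x\|&\le\|w_x-x\|+\chi\|p\|+\chi\|p'\|\le\chi(P_{i-2}+P_{i+1})=\lambda\chi P_i,\\
\|w_y-\tilde y\|&\le\|w_y-y'\|+\chi\|q'\|+\chi\|q\|\le\chi(Q_{j-2}+Q_{j+1})=\lambda\chi Q_j.
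\end{align*}
Both claims now follow from \eqref{eq:scaled}.
\end{proof}

\begin{theorem}[Crossed restarts]\label{thm:main}
Suppose that the base algorithm satisfies Property~\ref{pr:base}, that \eqref{eq:pd} has the exchange property with constant $\chi$, and that \eqref{eq:init} holds. Run Algorithm~\ref{alg} with either restart rule.
\begin{enumerate}[label=\roman*.]
\item Every cell $(i,j)$ takes at most $\ts$ steps and ends with $E_{ij}(r^{i,j})\le1$.
\item For every $N\ge0$, the point $z^{N,N}$ is available after at most $(2N+1)\ts$ rounds, which contain at most $(N+1)(2N+1)\ts$ steps. Its residual satisfies
\[
E_{00}(r^{N,N})\le\beta^N.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
We prove part i by induction on the level. Suppose that it holds on all levels below $i+j$, which is vacuous on level $0$. Apply Property~\ref{pr:base}.i to the run of cell $(i,j)$, with the reference point from Proposition~\ref{prop:ref}. After division by $\sqrt{P_iQ_j}$, it gives
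\[
E_{ij}(r^t)\le\sqrt2\,\gamma\beta+\frac{\sqrt2\,\lambda C\chi}{t}.
\]
By \eqref{eq:tstar}, the right-hand side is at most $1$ at $t=\ts$. So the fixed frequency rule meets the target. The adaptive rule stops no later than $\ts$ and meets the target by definition.

For part ii, cell $(N,N)$ lies on level $2N$. Level $\ell$ has $\ell+1$ cells and takes at most $\ts$ rounds. Summing over $\ell=0,\dots,2N$ gives both counts. Finally, $E_{00}=\beta^NE_{NN}$.
\end{proof}

Although the weights become very large and very small, the iterates stay bounded.

\begin{proposition}\label{prop:bounded}
In the setting of Theorem~\ref{thm:main}, let $G=\sqrt2\big((1+\gamma)\lambda\chi+\gamma^2\beta\ts/C\big)$. Then for all cells,
\[
\|x^{i,j}-x^0\|\le\frac{GP}{1-\beta^2},\qquad \|y^{i,j}-y^0\|\le\frac{GQ}{1-\beta^2}.
\]
For PDHG with $\chi=\chi_A$, we have $G/(1-\beta^2)\le135\chi_A$.
\end{proposition}

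\begin{proof}
Property~\ref{pr:base}.ii, Proposition~\ref{prop:ref} and the triangle inequality give $\|z^{i,j}-w\|_{\omega_{ij}}\le G\sqrt{P_iQ_j}$. By \eqref{eq:scaled}, $\|x^{i,j}-x^{i-2,j+1}\|\le GP_i$. Sum this bound along the cells $(i,j),(i-2,j+1),\dots$ until the first index becomes negative. This gives the first inequality, and the second is symmetric. For PDHG, insert $\gamma=\sqrt3$, $\beta=1/4$, $\lambda=65/4$ and $\ts/C\le60\chi_A$.
\end{proof}

\begin{corollary}[Separable problems]\label{cor:sep}
Let $f$ be separable, let $R>0$ satisfy $\dist(z^0,\ZS)\le R$, and run Algorithm~\ref{alg} with PDHG and $P=Q=\|A\|R$. Then after at most $180\kappa(2N+1)$ rounds,
\[
\|r^{N,N}\|\le4^{-N}\|A\|R.
\]
If the problem is also $\alpha$-sharp in the Euclidean norm on a set that contains $z^{N,N}$, then
\[
\dist(z^{N,N},\ZS)\le4^{-N}\frac{\|A\|}{\alpha}R.
\]
\end{corollary}

\begin{proof}
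Lemma~\ref{lem:exchange} allows $\chi=\chi_A$, and \eqref{eq:init} holds because $\kappa\ge1$. Apply Theorem~\ref{thm:main}, and then Fact~\ref{fact:sharp}.
\end{proof}

\begin{remark}
On a sharp separable problem, the distance to $\ZS$ therefore falls to $\eps R$ in $O(\kappa\log(2+\|A\|/(\alpha\eps)))$ rounds. The factor $\|A\|/\alpha$ of \eqref{eq:old} now appears only inside the logarithm. The bound on the residual needs no sharpness at all. It applies with the same rate to objectives such as $\sum_kx_k^4$, or a linear cost plus any positive multiple of $\sum_kx_k\log x_k$, given their one-dimensional proximal maps.
\end{remark}

\begin{corollary}[Linear programming]\label{cor:lp}
Consider the LP \eqref{eq:lp} with $b,c\ne0$. Run Algorithm~\ref{alg} with PDHG, adaptive restarts, $z^0=0$, $P=\|b\|$ and $Q=\|c\|$. Let $\eps\in(0,1)$ and $N=\lceil\log_4(1/\eps)\rceil$. After at most
\[
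180\kappa(2N+1)\ \text{rounds}\qquad\text{and}\qquad180\kappa(N+1)(2N+1)\ \text{steps},
\]
the algorithm has found the $\eps$-accurate point $z=z^{N,N}$. This point satisfies $x\ge0$ and
\[
\|Ax-b\|\le\eps\|b\|,\qquad \|(A^\T y-c)^+\|\le\eps\|c\|,\qquad |c^\T x-b^\T y|\le270\,\eps\,\chi_A\|b\|\|c\|.
\]
\end{corollary}

\begin{proof}
Lemmas~\ref{lem:exchange} and~\ref{lem:size} verify the hypotheses of Theorem~\ref{thm:main} with $\chi=\chi_A$. This gives the counts and \eqref{eq:accurate}. The point $z$ is optimal for the data $(A,b+p,c-q)$. Hence $x\ge0$, $A^\T y-c\le-q$, and $c^\T x-b^\T y=q^\T x+p^\T y$. Proposition~\ref{prop:bounded} gives $\|x\|\le135\chi_A\|b\|$ and $\|y\|\le135\chi_A\|c\|$, which bounds the gap.
\end{proof}

If $b=0$ or $c=0$, condition \eqref{eq:init} holds with any positive value of the corresponding scale, so Theorem~\ref{thm:main} still applies.

\paragraph{Adding a leading run.} By Lemma~\ref{lem:local}, a single weight suffices for an LP once the residual is below $\mu$. The following variant takes advantage of this without knowing $\mu$.

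Execute Algorithm~\ref{alg} one cell at a time, and alternate its steps with those of one more run, the \emph{leader}. The leader has weight $\omega_{00}$ and starts at $z^0$. Keep an \emph{incumbent} pair $(\hat z,\hat r)$ with error $\hat E=E_{00}(\hat r)$. At the start there is no incumbent and $\hat E=\infty$. Whenever a step of any run produces a pair $(z,r)$ with $E_{00}(r)\le\hat E/2$, that pair becomes the incumbent and the leader restarts from $z$. The leader has no effect on the cells.

\begin{theorem}[Crossed restarts with a leader]\label{thm:leader}
Under the assumptions of Theorem~\ref{thm:main}, the following statements hold. The steps of all runs are counted.
\begin{enumerate}[label=\roman*.]
\item For every $N\ge0$, after $2(N+1)(2N+1)\ts$ steps we have $\hat E\le2\beta^N$.
\item If the problem is $\alpha$-sharp in $\|\cdot\|_{\omega_{00}}$ on a set that contains the incumbent, then that incumbent is replaced within $2\lceil2C/\alpha\rceil$ steps.
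\item For the LP \eqref{eq:lp}, an incumbent with $\hat E\max\{P,Q\}<\mu$ is replaced within $2\lceil2C\chi_A\rceil$ steps. It satisfies
\[
\dist(\hat x,\XS)\le\chi_AP\hat E,\qquad \dist(\hat y,\YS)\le\chi_AQ\hat E.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main}, a pair with $E_{00}(r)\le\beta^N$ is produced within the number of steps stated in part i. Either it becomes the incumbent, or $\hat E<2\beta^N$ already. Since $\hat E$ never increases, part i follows.

Let $\omega=\omega_{00}$, and suppose that the incumbent satisfies $\dist_\omega(\hat z,\ZS)\le\theta\|\hat r\|_{1/\omega}$ for some $\theta>0$. Apply Property~\ref{pr:base}.i to the leader, with a nearest solution as the reference point and $\tilde r=0$. This gives
\[
E_{00}(r^t)\le\frac{C\theta}{t}\hat E.
\]
The incumbent is therefore replaced by the time the leader has made $\lceil2C\theta\rceil$ steps. In part ii, Fact~\ref{fact:sharp} allows $\theta=1/\alpha$. In part iii, we have $\|\hat p\|\le P\hat E<\mu$ and $\|\hat q\|\le Q\hat E<\mu$. So Lemma~\ref{lem:local} allows $\theta=\chi_A$, and it also gives the two distance bounds.
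\end{proof}

Each replacement at least halves $\hat E$. Part ii therefore recovers the linear rate of \cite[Theorem 2]{AHLL} under the same kind of hypothesis, namely sharpness on a set that contains the restart points. Parts i and iii give the following bound.

\begin{corollary}\label{cor:leader}
In the setting of Corollary~\ref{cor:lp}, add a leader, and let $\eps\in(0,1/2]$. After
\[
O\bigg(\kappa\log^2\Big(2+\frac{\max\{\|b\|,\|c\|\}}{\mu}\Big)+\kappa\log\frac1\eps\bigg)
\]
steps, the incumbent is $\eps$-accurate, $\dist(\hat x,\XS)\le\eps\chi_A\|b\|$, and $\dist(\hat y,\YS)\le\eps\chi_A\|c\|$. One may take $1/\mu=H(K)$.
\end{corollary}

\begin{proof}
Apply part i with the least $N\ge0$ such that $2\cdot4^{-N}\max\{P,Q\}<\mu$. This accounts for the first term. From then on $\hat E\le2$, and part iii applies to every incumbent. A further $\lceil\log_2(2/\eps)\rceil$ replacements, each taking at most $2\lceil6\kappa\rceil$ steps, give $\hat E\le\eps$.
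\end{proof}

\section{Tightness of the convergence results}\label{sec:tight}

We first show that no scheme of this kind can use fewer rounds, up to a constant factor. We then show that one primal weight is not enough. Finally, we compare our bounds with the earlier ones.

\subsection{A lower bound on the number of rounds}

A \emph{pass} multiplies any finite collection of vectors by $A$ or $A^\T$.

\begin{definition}
A method for \eqref{eq:lp} is \emph{zero-respecting} if a vector that it forms can have a nonzero $k$th coordinate only when $b$, $c$, or a product from an earlier pass has a nonzero $k$th coordinate.
\end{definition}

This class allows linear combinations, projections onto the orthant, diagonal scalings, and any number of parallel runs. It contains the algorithm of Corollary~\ref{cor:lp}, which makes two passes per round. The next proposition adapts the standard chain construction \cite{Nesterov} to this model; compare \cite[Corollary 1]{AHLL}.

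\begin{proposition}\label{prop:rounds}
Let $\kappa_0>1$ and $0<\eps\le1/\kappa_0$. There is a solvable LP with $\kappa\le\kappa_0$ on which every zero-respecting method needs at least $\frac14(\kappa_0-1)\log(1/\eps)-1$ passes to find $x$ with $\|Ax-b\|\le\eps\|b\|$.
\end{proposition}

\begin{proof}
Let $\nu=(\kappa_0-1)/(\kappa_0+1)$, and let $m=n\ge\frac14(\kappa_0-1)\log(1/\eps)$. Let $A$ have entries $1$ on the diagonal, $-\nu$ on the subdiagonal, and $0$ elsewhere. Let $b=c$ be the first unit vector. The only feasible point is $(1,\nu,\dots,\nu^{n-1})$, so the LP is solvable. The singular values of $A$ lie in $[1-\nu,1+\nu]$, so $\kappa\le\kappa_0$.

After $T$ passes, every vector is supported on the first $t=T+1$ coordinates. If $t\ge n$, the claim holds. Otherwise let $v=(\nu^t,\nu^{t-1},\dots,\nu,1,0,\dots,0)$. This vector is orthogonal to the first $t$ columns of $A$. Therefore
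\[
\|Ax-b\|\ge\frac{v^\T b}{\|v\|}\ge\nu^t\sqrt{1-\nu^2}\ge\frac{\nu^t}{\sqrt{\kappa_0}}.
\]
If $\|Ax-b\|\le\eps$, then $\nu^t\le\eps\sqrt{\kappa_0}\le\sqrt\eps$. The claim follows from $\log(1/\nu)\le2/(\kappa_0-1)$.
\end{proof}

\subsection{A lower bound for a fixed primal weight}\label{sec:fixed}

For $\eps\in(0,1/4]$, put $\delta=2\eps$ and consider the LP with
\begin{equation}\label{eq:example}
A=\begin{pmatrix}1&1&0\\0&0&1\end{pmatrix},\qquad b=(1,\delta),\qquad c=(0,\delta,1).
\end{equation}
Here $\chi_A=1$ and $\kappa=\sqrt2$. The first block is of the type that Hinder \cite{Hinder} found numerically to be slow, and a drift argument like the one below also appears in \cite{KM}. We add a second block that needs the opposite weight.

Fix $\omega>0$ and $\eta\in(0,1/\|A\|]$, and let $W_0=\{0\}$. At step $t$, a \emph{fixed-weight method} picks any $w^t\in W_{t-1}$, computes $z^t$ by \eqref{eq:pdhg}, and sets
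\[
W_t=\conv\big(W_{t-1}\cup\{2z^t-w^t\}\big).
\]
Note that $z^t\in W_t$. This class contains plain, averaged and reflected Halpern PDHG, with arbitrary restart times. In particular, it contains restarted PDHG as analyzed in \cite{AHLL,LYH}.

\begin{proposition}\label{prop:fixed}
For every fixed-weight method on \eqref{eq:example} and every $t\le1/(8\eps)$, no point of $W_t$ is $\eps$-accurate.
\end{proposition}

\begin{proof}
We have $2t\delta\le1/2$ and $\|b\|=\|c\|<\sqrt2$. Since $\tau\sigma=\eta^2<1$, at least one of $\tau$ and $\sigma$ is at most $1$.

Suppose that $\tau\le1$, and let $\Delta(z)=x_1-x_2$. The map $v\mapsto v^+$ is nondecreasing and $1$-Lipschitz. So at each step $s$ there is $\theta\in[0,1]$ with $\Delta(z^s)=\theta(\Delta(w^s)+\tau\delta)$. It follows that
\[
|\Delta(2z^s-w^s)|=|(2\theta-1)\Delta(w^s)+2\theta\tau\delta|\le|\Delta(w^s)|+2\delta.
\]
By induction, $|x_1-x_2|\le2t\delta\le1/2$ on $W_t$. An $\eps$-accurate point has $x_1+x_2\ge1-\eps\|b\|>1/2$. If it lies in $W_t$, then $x_1$ and $x_2$ are both positive. This forces $q_1=-y_1$ and $q_2=\delta-y_1$. Hence $\|q\|\ge\delta/\sqrt2>\eps\|c\|$, a contradiction.

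Suppose that $\sigma\le1$. We claim that $x_3=0$ and $y_2\le2s\delta$ on $W_s$ for all $s\le t$. This holds for $s=0$. If it holds for $s-1$, then $y_2<1=c_3$ at $w^s$. The step \eqref{eq:pdhg} thus keeps $x_3=0$ and raises $y_2$ by $\sigma\delta$, and the reflection doubles this increase. This proves the claim. Every point of $W_t$ therefore has $\|Ax-b\|\ge\delta>\eps\|b\|$.
\end{proof}

On the same instances, Corollary~\ref{cor:lp} gives an $\eps$-accurate point in $O(\log^2(1/\eps))$ steps. So crossed restarts can be exponentially faster than restarted PDHG, even when the weight and the restart times of the latter are tuned to the instance. Proposition~\ref{prop:fixed} says nothing about heuristics that change the weight during the solve.

\subsection{Comparison with earlier bounds}\label{sec:compare}

Table~\ref{tab} lists total numbers of matrix-vector products, so it gives our scheme no credit for parallelism. We explain its three rows in turn.

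\begin{table}[ht]
\centering\small
\begin{tabular}{lll}
\toprule
Setting & Earlier bound & Crossed restarts\\
\midrule
Standard form & $\|A\|H(K)\sqrt{1+R^2}\,\log\frac1\eps$ \ \cite{AHLL} & $\kappa\big(\Lambda^2+\log\frac1\eps\big)$\\[3pt]
Bounded variables & $n^{1.5}m^2\|A\|_1^2\,\bar\vartheta^{\,3}L^3$ \ \cite{CHTV} & $\kappa L^2\le n^{0.5}m\|A\|_1\,\vartheta L^2$\\[3pt]
Totally unimodular & $Um^{2.5}\sqrt{\nnz(A)}\,\log\frac{nU}{\eps}$ \ \cite{Hinder} & $m\|A\|\big(\log^2(2nU)+\log\frac1\eps\big)$\\
\bottomrule
\end{tabular}
\caption{Matrix-vector products, up to constant factors. Here $\Lambda=\log(2+H(K)\max\{\|b\|,\|c\|\})$. In the last two rows, $m\le n$ and both columns use the accuracy measure of the cited paper.}\label{tab}
\end{table}

\paragraph{Standard form.} Our entry is Corollary~\ref{cor:leader}. It measures distances relative to $\chi_A\|b\|$ and $\chi_A\|c\|$, whereas \cite{AHLL} measures them relative to the initial distance. This changes only the argument of the last logarithm.

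The number $\kappa$ can be exponential in the dimension, and for particular $b$ and $c$ it can exceed $\|A\|/\alpha$. Theorem~\ref{thm:leader}.ii covers that situation. In the worst case over $b$ and $c$, however, $\|A\|/\alpha\ge\kappa$ for \emph{every} matrix $A$. To see this, let $B$ attain the maximum in \eqref{eq:kappa}, and let $x^\star$ be its indicator vector. Put $b=Ax^\star$, and let $c$ be the indicator vector of the complement of $B$. Then $\XS=\{x^\star\}$ and $0\in\YS$. For small $v$ supported on $B$, the point $(x^\star+v,0)$ has residual $(0,Av)$. If the LP is $\alpha$-sharp in the Euclidean norm near $(x^\star,0)$, Fact~\ref{fact:sharp} gives $\alpha\|v\|\le\|Av\|$. Hence $\alpha\le1/\chi_A$.

\paragraph{Bounded variables.} Cole et al.\ \cite[Theorem 1.1]{CHTV} add bounds $0\le x\le u$ and assume $\|A\|_1\ge1$, where $\|A\|_1$ is the largest absolute column sum. They seek $x\in[0,u]$ with
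\begin{equation}\label{eq:chtv}
\|Ax-b\|_1\le\delta\|A\|_1,\qquad c^\T x\le v^\star+\delta\|c\|_\infty.
\end{equation}
In Table~\ref{tab}, $\vartheta\le\bar\vartheta$ are the fractional and the max circuit imbalance of $\ker(A\mid-I)$, and
\[
L=\log\big((\|u\|_1+\|b\|_1)\,nm\,\vartheta\|A\|_1/\delta\big).
\]
They show that $\|v\|\le m\vartheta\|Av\|$ if no nonzero vector of $\ker A$ conforms to $v$ in sign \cite[Section 3]{CHTV}. This covers every $v$ supported on independent columns. Thus $\chi_A\le m\vartheta$ and $\kappa\le n^{0.5}m\|A\|_1\vartheta$.

To obtain our entry, let $f(x)=c^\T x$ on $[0,u]$, which is separable. Take $z^0=0$, $P=\|A\|\|u\|$ and $Q=\|c\|$; we assume $u,c\neq0$. Then $\dist(0,\XS)\le\|u\|\le\chi_AP$. An exchange of $z^\star$ with $(x^\star,0)$, which has residual $(c,0)$, shows that $\dist(0,\YS)\le\chi_AQ$. By Theorem~\ref{thm:main}, $O(\kappa\log^2(1/\eps))$ steps give a point $z$ with $x\in[0,u]$, $\|p\|\le\eps P$ and $\|q\|\le\eps Q$. An exchange of $z$ with $z^\star$ gives a feasible $\tilde x$ that is optimal for the cost $c-q$ and has $\|\tilde x-x\|\le\chi_A\|p\|$. Therefore
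\[
c^\T x-v^\star\le c^\T(x-\tilde x)+q^\T(\tilde x-x^\star)\le(\kappa+1)\,\eps\|c\|\|u\|.
\]
Also $\|p\|_1\le\eps\sqrt{mn}\,\|A\|_1\|u\|$. So $\eps=\delta/(2\kappa\sqrt{mn}\,\|u\|)$ yields \eqref{eq:chtv} in $O(\kappa L^2)$ steps. This lowers the exponent of every parameter in their bound, and it does not need a rational matrix. Their algorithm also detects infeasibility, which we do not address.

\paragraph{Totally unimodular programs.} Hinder \cite[Theorem 2]{Hinder} assumes that $A$ is totally unimodular and that $b$ and $c$ are integral with entries at most $U$ in absolute value. The goal is $\dist(z,\ZS)\le\eps$. Our entry follows from Lemma~\ref{lem:tu} and Corollary~\ref{cor:leader}, applied with accuracy $\eps/(2m\sqrt n\,U)$. Since $\|A\|\le\sqrt{\nnz(A)}$, it replaces a factor $Um^{1.5}$ by at most one logarithm.

\appendix

\section{Proof of Lemma~\ref{lem:dikin}}\label{app:dikin}

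\begin{proof}
Write $A=VA'$, where $V$ has orthonormal columns and $A'$ has full row rank. Then $\chi_{A'}=\chi_A$ and
\[
(ADA^\T)^\dagger AD=V(A'DA'^\T)^{-1}A'D.
\]
So we may assume that $A$ has full row rank.

Let $y=(ADA^\T)^{-1}ADv$, and let $N_k$ be $A^\T$ with its $k$th column replaced by $v$. Cramer's rule gives $y_k=\det(ADN_k)/\det(ADA^\T)$. Expand both determinants by the Cauchy--Binet formula. Only sets $B$ with $A_B$ square and nonsingular contribute. For such $B$, Cramer's rule shows that the rows of $N_k$ indexed by $B$ have determinant $\det(A_B)\,(A_B^{-\T}v_B)_k$. Hence
\[
y=\frac{\sum_B\pi_B\,A_B^{-\T}v_B}{\sum_B\pi_B},\qquad \pi_B=\det(A_B)^2\prod_{k\in B}D_{kk}>0.
\]
Thus $y$ is a convex combination of vectors of norm at most $\chi_A\|v\|$.
\end{proof}

\section{Proof of Lemma~\ref{lem:tu}}\label{app:tu}

\begin{proof}
A matrix $A_B$ with $k\le m$ independent columns contains a nonsingular $k\times k$ submatrix. By Cramer's rule, the inverse of this submatrix has entries in $\{0,\pm1\}$, so its norm is at most $k$. Hence $\sigma_{\min}(A_B)\ge1/m$.

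For \eqref{eq:mu} we use two standard facts \cite{Rock}. First, every vector of a subspace is a sum of support-minimal nonzero vectors of that subspace, each of whose nonzero entries has the same sign as the corresponding entry of the given vector. Second, in the kernel of a totally unimodular matrix, every support-minimal nonzero vector is a multiple of a $\{0,\pm1\}$ vector.

Let $x$ be primal feasible, and let $\bar x$ be its projection onto $\XS$. Decompose $x-\bar x=\sum_k\theta_kg_k$ in $\ker A$ in this way, with $\theta_k>0$ and $g_k\in\{0,\pm1\}^n$. Each $g_k$ has at most $m+1$ nonzero entries. The point $\bar x+\theta_kg_k$ lies coordinatewise between $\bar x$ and $x$, so it is feasible. It is strictly closer to $x$ than $\bar x$ is, so it is not optimal. Hence the integer $c^\T g_k$ is at least $1$, and
\[
c^\T x-v^\star\ge\sum_k\theta_k\ge\frac{\|x-\bar x\|}{\sqrt{m+1}}.
\]

Let $y$ be dual feasible, and let $\bar y$ be its projection onto $\YS$. In the kernel of the totally unimodular matrix $(A^\T\mid-I)$, decompose
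\[
\big(y-\bar y,\ A^\T(y-\bar y)\big)=\sum_k\theta_k\,(g_k,A^\T g_k)
\]
with $\theta_k>0$ and nonzero $g_k\in\{0,\pm1\}^m$. The vector $A^\T(\bar y+\theta_kg_k)$ lies coordinatewise between $A^\T\bar y$ and $A^\T y$, so $\bar y+\theta_kg_k$ is dual feasible. This point is strictly closer to $y$ than $\bar y$ is, so it is not optimal, and $-b^\T g_k\ge1$. Therefore
\[
v^\star-b^\T y\ge\sum_k\theta_k\ge\frac{\|y-\bar y\|}{\sqrt m}.\qedhere
\]
\end{proof}

\end{document}
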